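\documentclass[twocolumn,aps,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\begin{document}
\title{Many-body route towards a complete \\Einstein-de Haas effect in a rubidium condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Magnetic field sweeps proposed for observing the Einstein-de Haas effect in a rubidium condensate move about half of the atoms to the neighboring Zeeman component. We show, without the mean-field approximation, that the transfer can be complete. For any even number of weakly interacting atoms in a tight trap, and with a quadratic Zeeman shift added, a single sweep carries all the atoms from $m_F=+1$ to a singly quantized vortex in $m_F=0$. We obtain the intermediate states, resonant fields, and couplings in closed form. We also prove, for the full $N$-body Schr\"odinger equation, that switching the field between any two values can reverse the magnetization with probability arbitrarily close to one. This converts $2\hbar$ per atom into orbital motion, the most that angular momentum conservation allows. The second result holds at any interaction strength, but gives no bound on the time needed.
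\end{abstract}

\maketitle

The magnetic moment of a rubidium atom in the $F=1$ state is only half a Bohr magneton, so the dipolar energy of a rubidium condensate is a tiny fraction of its contact energy. Signatures of dipolar forces have nevertheless been reported in the spin textures of this gas \cite{Vengalattore,Eto}.

The same forces can turn spin into circulation. This is the Einstein-de Haas effect \cite{EdH}, which was predicted for chromium condensates \cite{Kawaguchi,Santos} and recently observed, as a partial depolarization, in europium \cite{Matsui}. In rubidium it relies on narrow resonances at which the Zeeman energy matches an excitation energy of the trap \cite{Gawryluk1,Swislocki1}. An oscillating field moves the transfer to the milligauss range \cite{Gawryluk2}.

\'Swis{\l}ocki, Gajda, and Brewczyk \cite{SGB} proposed to use a tight trap and to let the field follow the resonance as the populations change. In Gross-Pitaevskii simulations with $50$--$100$ atoms, almost half of the atoms went from $m_F=+1$ to $m_F=0$. They noted that a larger transfer requires knowing where the resonance lies once both components are well populated. Beyond the mean field, the effect has been studied for two atoms \cite{Sun,Pietraszewicz,Gorecki}. Closest to the present scheme is the work of Peter {\it et al.} \cite{Peter}, who proposed a ramp through dipolar double spin flips for spin-$1/2$ fermions without contact interactions and simulated it for up to eight atoms. Ramps that bring a few bosons to a vortex state are also known when light supplies the angular momentum \cite{Zhang}.

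Here we give two results for an arbitrary number $N$ of interacting bosons. The first is an explicit sweep that raises the population of $m_F=0$ from one half to unity. The second determines how much angular momentum an optimized field can transfer at all. The answer is $2\hbar$ per atom, about four times the amount found in Ref.~\cite{SGB}.

We consider $F=1$ atoms of mass $M$, initially all in $m_F=+1$, in a uniform field $B(t)$ along the $z$ axis. As in Ref.~\cite{SGB}, atom losses are left out of the dynamics. The Hamiltonian is
\begin{equation}
H=\sum_j\Big[\frac{{\bf p}_j^2}{2M}+V_{ext}({\bf r}_j)\Big]+\mu B\Lambda+H_c+H_d ,
\label{H}
\end{equation}
where $\mu=\mu_B/2$, and $\Lambda=N-\sum_jF_{z,j}$ counts the quanta removed from the spin. The term $H_c$ is the short-range interaction, and
\begin{equation}
H_d=C\sum_{i<j}\Big[\frac{{\bf F}_i\cdot{\bf F}_j}{r_{ij}^3}
-\frac{3({\bf F}_i\cdot{\bf r}_{ij})({\bf F}_j\cdot{\bf r}_{ij})}{r_{ij}^5}\Big]
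\label{Hd}
\end{equation}
with $C=\mu_0\mu^2/4\pi$. With $w=x+iy$, the part of $H_d$ that raises $\Lambda$ by two is
\begin{equation}
Y_2=-\frac{3C}{4}\sum_{i<j}\frac{(w_i-w_j)^2}{r_{ij}^5}\,F_i^-F_j^- .
\label{Y2}
\end{equation}
If the trap is axially symmetric and the gas starts at rest, then $L_z=\hbar\Lambda$ at all times. Hence $L_z\le 2N\hbar$.

We begin with a harmonic trap whose frequencies $\omega_\perp$ and $\omega_z$ set the largest energy scale, which is the hierarchy assumed in Ref.~\cite{SGB}. We add a quadratic Zeeman term $q\sum_jF_{z,j}^2$. It can be produced by a microwave field polarized along $z$ \cite{Gerbier}, which exerts no torque about that axis.

The resonances of Ref.~\cite{SGB} involve axial excitations. We use instead the lowest resonance, at which each spin flip pays for one radial quantum \cite{Swislocki1}. The detuning from it is
\begin{equation}
\delta=\hbar\omega_\perp+\mu B-q .
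\end{equation}
A state with $L_z=\hbar L$ has an orbital excitation energy of at least $L\hbar\omega_\perp$, with equality only in the lowest Landau level. The resonant states are therefore the trap Gaussian times homogeneous polynomials in $w_1,\dots,w_N$ of degree $L=\Lambda$. The center of mass $w_c=\sum_jw_j/N$ is never excited, so these polynomials are translation invariant. Single spin flips are odd in $z_i-z_j$ and do not connect such states, so $L$ stays even.

To first order in the interactions, the Hamiltonian in this finite-dimensional space is
\begin{align}
H_{\rm eff}&=H^{(0)}+W+D+D^\dagger ,\nonumber\\
H^{(0)}&=\delta\Lambda+2q\,n_{-1}+g\sum_{i<j}P_0^{ij}.
\label{Heff}
\end{align}
Here $n_{m_F}$ are the Zeeman populations, and $P_m^{ij}$ projects a pair onto relative angular momentum $m$. The contact energy of a pair is $g=\sqrt{2/\pi}\,\hbar\omega_\perp a_2/l_z$, where $l_z=\sqrt{\hbar/M\omega_z}$. The reduction to Eq.~(\ref{Heff}) requires $gN,q\ll\hbar\omega_\perp,\hbar\omega_z$.

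The operator $D$ is the projection of $Y_2$. Its scale is the two-atom matrix element
\begin{equation}
v=\frac{3C}{2}\,\langle m=2|\frac{w^2}{r^5}|m=0\rangle>0 .
\end{equation}
In a spherical trap $v=2C/(5\sqrt\pi\,l_z^3)$. The term $W$ contains the spin-dependent contact interaction and the part of $H_d$ that conserves $\Lambda$. Thus $W$ and $D$ are governed by $\eta=|a_0-a_2|/a_2$ and $\epsilon=v/g$. For $^{87}$Rb, with $a_0=5.387\,$nm and $a_2=5.313\,$nm \cite{Swislocki1}, we have $\eta=0.014$ and, in a spherical trap, $\epsilon=1.5\times10^{-3}$.

Let $a_k^\dagger$ and $b_k^\dagger$ create an atom in the orbital $w^k$ with $m_F=+1$ and $m_F=0$, respectively, and let $\Theta^\dagger=a_0^\dagger b_1^\dagger-a_1^\dagger b_0^\dagger$. Define the normalized states
\begin{equation}
\chi_L\propto\begin{cases}
(\Theta^\dagger)^{L}(a_0^\dagger)^{N-2L}|0\rangle, & L\le N/2,\\
(\Theta^\dagger)^{N-L}(b_1^\dagger)^{2L-N}|0\rangle, & L\ge N/2,
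\end{cases}
\label{chi}
\end{equation}
and $\Phi_L\propto{\cal P}\chi_L$, where ${\cal P}$ replaces each $w_j$ by $w_j-w_c$. The $\Phi_L$ are the $p$-wave pair condensates of Papenbrock, Reimann, and Kavoulakis \cite{PRK}. They showed that these are exact eigenstates of a two-component gas and found numerically that they are its lowest states (see also Ref.~\cite{Bargi}).

The first member of this family, $\Phi_0$, is the polarized condensate. The last one is
\begin{equation}
\Phi_N\propto\prod_{j=1}^N(w_j-w_c)\;|0,0,\dots,0\rangle_{\rm spin}.
\label{vortex}
\end{equation}
All its atoms have $m_F=0$, and for large $N$ it is a condensate with a centered, singly quantized vortex \cite{WGS}.

In Appendix \ref{lowest} we prove that for $q\ge gN$ and even $L\le N$, the state $\Phi_L$ is the unique lowest state of $H^{(0)}$ with $\Lambda=L$. Its energy is $E_L+\delta L$, where up to a constant
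\begin{equation}
E_L=\frac g4\big[S_L(S_L+1)-NL\big],\quad S_L=\Big|L-\frac N2\Big| .
\label{EL}
\end{equation}
This function is strictly convex. As $\delta$ decreases, the ground state therefore passes through $\Phi_0,\Phi_2,\Phi_4,\dots$ without skipping a step. For even $N$ the step $L\to L+2$ is resonant at
\begin{equation}
\delta_L=\frac g2\Big[N-L-1+\frac12\,{\rm sgn}\Big(\frac N2-L-1\Big)\Big].
\label{res}
\end{equation}
Equation (\ref{res}) locates the resonance for every population of $m_F=0$.

The dipolar couplings $t_L=\langle\Phi_L|D^\dagger|\Phi_{L+2}\rangle$ are also known exactly (Appendix \ref{elements}):
\begin{equation}
t_L=\frac{v\,c_L}{2\sqrt2}\sqrt{\frac{\nu_L}{\nu_{L+2}}} .
\label{tL}
\end{equation}
For $L\le N/2-2$,
\begin{equation}
c_L^2=(L+1)(L+2)(N-L)(N-L+1)\frac{N-2L-3}{N-2L+1}.
\label{cL}
\end{equation}
The other values follow from $c_L=c_{N-2-L}$ and $c_{N/2-1}=(3N^2+12N+4)/20$. Finally, $\nu_L=1$ for $L\le N/2$, and otherwise
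\begin{equation}
\nu_L=\int_0^\infty e^{-s}\,(1-s/N)^{2L-N}\,ds .
\label{nu}
\end{equation}
None of the $t_L$ vanishes, so every crossing is avoided. This leads to our first result, whose proof is completed in Appendix \ref{passage}.

{\it Result 1 (complete transfer).} Let $N$ be even and $q\ge gN$, and let the gas evolve under $H_{\rm eff}$ from $\Phi_0$. Choose $\delta_i>\delta_0$ and $-3gN/4\le\delta_f<g/4$. Keep $N$, the shape of the trap, and the ratios of $q$, $\delta_i$, and $\delta_f$ to $g$ fixed. Then for sufficiently small $\eta$ and $\epsilon$:

(a) A sufficiently slow sweep from $\delta_i$ to $\delta_f$ produces the vortex state (\ref{vortex}) with probability $1-O(\eta^2+\epsilon^2)$.

(b) The same probability is reached by holding the field at each resonance in turn for the time $\pi\hbar/2t_L$. The resonances lie at $\delta_L+O[(\eta+\epsilon)g]$, and the total time is
\begin{equation}
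T=\frac{\pi\hbar}{2}\sum_{L\ {\rm even}}^{N-2}\frac1{t_L}\le\frac{12\pi\hbar}{vN}\Big(2+\ln\frac N2\Big).
\label{T}
\end{equation}

The field keeps its sign throughout. Version (a) is much slower than (b), but it needs no knowledge of the individual resonances and tolerates a static field offset within the stated ranges of $\delta_i$ and $\delta_f$. One sweep also serves every even $N$ up to a chosen maximum, which suits the chain of microtraps suggested in Ref.~\cite{SGB}. The signature after Stern-Gerlach separation would be an empty $m_F=+1$ component and a ring-shaped $m_F=0$ component.

As an example, take the spherical $5\,$kHz trap of Ref.~\cite{SGB}, for which $g/h\approx139\,$Hz and $v/h\approx0.21\,$Hz. For $N=8$ and $q=gN$, the four resonances lie at $\delta/g=3.75$, $2.75$, $1.25$, and $0.25$, that is, between $-4.8$ and $-5.5\,$mG. The couplings are $t_L/v\approx3.2$, $3.5$, $4.4$, and $3.7$, so that $T\approx1.3\,$s. The measured three-body coefficient $5.8\times10^{-30}\,$cm$^6$/s \cite{Burt} gives about $0.3$ loss events per second at the initial density.

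These figures are leading-order estimates. We have not computed the $N$-dependent thresholds on $\eta$ and $\epsilon$, nor the shifts of higher order in $gN/\hbar\omega_\perp$, which is $0.2$ here. The resonances have a half-width $t_L/\mu\approx1\,\mu$G. The scheme thus improves the transfer, but it does not ease the demands on field noise.

We now ask whether the bound $L_z\le2N\hbar$ can be reached. We return to Eq.~(\ref{H}), with no projection and no need for a quadratic shift, and write it as
\begin{equation}
H(B)=H_0+\mu B\Lambda+Y ,
\end{equation}
where $Y$ is the part of $H_d$ that changes $\Lambda$. We make two assumptions.

(i) $H_0$ commutes with $\Lambda$ and is self-adjoint with a compact resolvent. This covers confining traps with short-range potentials of any strength.

(ii) The dipolar singularity is cut off. In $Y$, the factor $r^{-5}$ is replaced by a function $\kappa(r)$ that is positive and analytic for $r>0$, with $r^2\kappa(r)$ bounded on the accessible configurations. Examples are $\kappa=(r^2+r_0^2)^{-5/2}$, and $\kappa=r^{-5}$ with a hard core.

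{\it Result 2 (complete reversal).} Assume (i) and (ii). Take any $N\ge2$, any two field values $B_1\ne B_2$, any pure or mixed initial state with all atoms in $m_F=+1$, and any $\zeta>0$. Then there is a finite sequence of switches between $B_1$ and $B_2$ after which all $N$ atoms are in $m_F=-1$ with probability greater than $1-\zeta$. For a gas starting with $L_z=0$ in an axially symmetric trap, it follows that
\begin{equation}
\sup_{B(t)}\,\langle L_z\rangle=2N\hbar .
\end{equation}

The proof is given in Appendix \ref{reversal}. Standard controllability theorems assume a chain of nonresonant transitions \cite{Chambrion,Boscain}, which is hard to verify for a many-body spectrum, and we do not use one. We first show that switching can rotate the spins at fixed atomic positions. For each set of positions there is only one fully polarized spin state. Because of this, a flow of such rotations acts on that state like the nonunitary operator $e^{\beta\Lambda}$, followed by normalization. It amplifies the reversed component at all positions at once, however small that component is at first.

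Result 2 shows that neither the interactions nor a hidden conservation law limit the transfer, at any magnitude of the field. It is an existence statement. The proof uses quantum recurrences and gives no bound on the duration, and we do not claim that the reversed gas is still a condensate.

In conclusion, the transfer of about one half found with optimized field sweeps is not a limit of the rubidium gas. In a tight trap the lowest dipolar resonance splits into an exactly solvable ladder, and one sweep along it takes every atom to a vortex in the next Zeeman component. With unrestricted timing, the field can reverse the magnetization and convert the full $2\hbar$ per atom into orbital motion.

\appendix
\section{Lowest states at fixed angular momentum}
\label{lowest}

We measure $w$ in radial oscillator lengths, so that the orbitals $w^k/\sqrt{k!}$ are orthonormal and $\partial_j=\partial/\partial w_j$ is the adjoint of $w_j$. The relative angular momentum of a pair is $m_{ij}=(w_i-w_j)(\partial_i-\partial_j)/2$. On translation-invariant polynomials of degree $L$ we have $\sum_{i<j}m_{ij}=NL/2$.

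As in the treatment of the scalar gas in Ref.~\cite{Hussein}, we split the interaction into a solvable part and a nonnegative remainder. Checking each value of $m$ gives
\begin{equation}
P_0^{ij}\ge1-\tfrac12m_{ij}-\tfrac12P_{\rm odd}^{ij},
\label{pair}
\end{equation}
where $P_{\rm odd}^{ij}$ projects onto odd $m$. Equality holds exactly for $m\le2$. Summing over pairs,
\begin{equation}
\sum_{i<j}P_0^{ij}\ge\binom N2-\frac{NL}4-\frac A4,\qquad A=2\sum_{i<j}P_{\rm odd}^{ij}.
\label{sum}
\end{equation}

For bosons $2P_{\rm odd}^{ij}=1-X_{ij}$, where $X_{ij}$ exchanges two spins. With $G_{\alpha\gamma}=\sum_j|\alpha\rangle\langle\gamma|_j$,
\begin{equation}
\sum_{i<j}X_{ij}=\sum_\alpha\binom{n_\alpha}2+\sum_{\alpha<\gamma}(G_{\alpha\gamma}G_{\gamma\alpha}-n_\alpha).
\end{equation}
Each bracket is symmetric in $\alpha$ and $\gamma$, and $G_{\alpha\gamma}G_{\gamma\alpha}\ge0$. The bracket is therefore at least $-\min(n_\alpha,n_\gamma)$, and
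\begin{equation}
A\le\sum_{\alpha<\gamma}\big[n_\alpha n_\gamma+\min(n_\alpha,n_\gamma)\big].
\end{equation}

The populations commute with $H^{(0)}$. Put $n_{-1}=k$, $n_0=L-2k$, and $n_{+1}=N-L+k$. The products add up to $L(N-L)+k(3L-N)-3k^2$, and the minima to at most $\min(L,N-L)+3k$. Since $3k\le3k^2$,
\begin{equation}
A\le\tfrac N2\big(\tfrac N2+1\big)-S_L(S_L+1)+k(3L-N).
\end{equation}
We use $L\le2N$ and $q\ge gN$, and drop the same constant as in Eq.~(\ref{EL}). In every sector this gives
\begin{equation}
H^{(0)}\ge E_L+\delta L+\tfrac34gN\,n_{-1}.
\label{bound}
\end{equation}

Now let $L\le N$ and $k=0$. The two remaining components form a pseudospin, whose total value satisfies $S\ge S_L$, and $A=\frac N2(\frac N2+1)-S(S+1)$. A state has the energy $E_L+\delta L$ if and only if $k=0$, $S=S_L$, and all its spin components lie in the space ${\cal K}_L$ of polynomials of degree $L$ with
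\begin{equation}
\sum_j\partial_j\psi=0,\qquad(\partial_i-\partial_j)^3\psi=0\quad\text{for all }i,j .
\label{kernel}
\end{equation}
The case $L=0$ is trivial. We determine ${\cal K}_L$ for $2\le L\le N$.

Let $d_i=\partial_i-\partial_N$ for $i<N$. A translation-invariant $\psi$ of degree $L$ is fixed by the numbers obtained on applying the monomials of degree $L$ in the $d_i$. On ${\cal K}_L$ we have $d_i^3=(d_i-d_j)^3=0$. Hence $d_i^2d_j=d_id_j^2$, and so $d_i^2d_j^2=0$. A nonvanishing monomial thus contains at most one square, and this square can be moved to any variable present. Therefore
\begin{equation}
\dim{\cal K}_L\le\binom{N-1}{L}+\binom{N-1}{L-1}=\binom NL .
\end{equation}

The multilinear polynomials of degree $L$, in which no $w_j$ is squared, also span a space of dimension $\binom NL$. The map ${\cal P}$ commutes with $\partial_i-\partial_j$, so it sends them into ${\cal K}_L$. On multilinear polynomials
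\begin{equation}
\partial_i\partial_j=-\tfrac12(\partial_i-\partial_j)^2,\qquad
\partial_i\partial_j\partial_k=(\partial_k-\partial_i)\partial_i\partial_j
\label{multi}
\end{equation}
for distinct indices. For $L\ge2$, every coefficient of such a polynomial $\chi$ can thus be extracted with differences of derivatives, and hence recovered from ${\cal P}\chi$. It follows that ${\cal P}$ is a bijection onto ${\cal K}_L$. It also commutes with permutations of the atoms.

Bosonic states with multilinear components are the Fock states of the four modes $a_0,a_1,b_0,b_1$. Under the $SU(2)\times SU(2)$ that acts on the pseudospin and on the orbital index, they split into multiplets $(S,S)$, each occurring once. The values of $n_0$ and $L$ fix both projections. There is thus exactly one state with $S=S_L$. It is $\chi_L$, because $\Theta^\dagger$ is a singlet under both groups. This proves that $\Phi_L$ is the unique lowest state.

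\section{Dipolar matrix elements}
\label{elements}

The state $\Phi_{L+2}$ contains no $m_F=-1$ atoms and no pairs with $m>2$. Acting on it, $F^+=\sqrt2\,\sigma^+$ with $\sigma^+=|{+1}\rangle\langle0|$, and only the transition $m=2\to0$ contributes. This transition is represented by $(\partial_i-\partial_j)^2/2\sqrt2$. Using Eq.~(\ref{multi}) we find
\begin{align}
D^\dagger{\cal P}\chi_{L+2}&=\frac v{\sqrt2}\,{\cal P}\sum_{i<j}\sigma_i^+\sigma_j^+\partial_i\partial_j\,\chi_{L+2}\nonumber\\
&=\frac v{2\sqrt2}\,{\cal P}\,(a_0^\dagger b_1)^2\chi_{L+2}.
\end{align}
The operator ${\cal P}$ is the orthogonal projector onto the center-of-mass ground state, and it conserves $S$. Only the component of $(a_0^\dagger b_1)^2\chi_{L+2}$ along $\chi_L$ therefore overlaps with $\Phi_L$. This gives Eq.~(\ref{tL}) with
\begin{equation}
c_L=\langle\chi_L|(a_0^\dagger b_1)^2|\chi_{L+2}\rangle,\qquad\nu_L=\|{\cal P}\chi_L\|^2 .
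\end{equation}

We have $[\Theta,\Theta^\dagger]=\hat N+2$. For an $n$-atom state $\phi$ with $\Theta\phi=0$ this implies
\begin{equation}
\|(\Theta^\dagger)^\lambda\phi\|^2=\frac{\lambda!\,(n+\lambda+1)!}{(n+1)!}\,\|\phi\|^2 .
\label{norm}
\end{equation}
Since $[b_1,\Theta^\dagger]=a_0^\dagger$, we obtain for $1\le L\le N/2$
\begin{equation}
a_0^\dagger b_1\chi_L=\sqrt{\frac{L(N-L+2)(N-2L+1)}{N-2L+3}}\;\chi_{L-1}.
\end{equation}
Applying this twice gives Eq.~(\ref{cL}). The exchange $a_0\leftrightarrow b_1$ maps $\chi_L$ to $\chi_{N-L}$, so $c_L=c_{N-2-L}$.

It remains to treat $L=N/2-1$. In terms of the occupations of $a_0,b_1,a_1,b_0$,
\begin{equation}
\chi_L\propto\sum_{j=0}^{L}(-1)^j\sqrt{p_j}\;|j+2,j,L-j,L-j\rangle
\end{equation}
with $p_j=(j+1)(j+2)$. The state $\chi_{L+2}$ has the first two entries exchanged, and $(a_0^\dagger b_1)^2$ exchanges them back with a factor $p_j$. Hence $c_L=\sum p_j^2/\sum p_j=(3N^2+12N+4)/20$.

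To find $\nu_L$, put $\partial=\sum_j\partial_j=a_0^\dagger a_1+b_0^\dagger b_1$. Taylor's formula ${\cal P}=\sum_k(-w_c)^k\partial^k/k!$ gives
\begin{equation}
\nu_L=\langle\chi_L|{\cal P}\chi_L\rangle=\sum_k\frac{(-1)^k}{k!\,N^k}\|\partial^k\chi_L\|^2 .
\end{equation}
The operator $\partial$ commutes with $\Theta^\dagger$. For $L\le N/2$ it annihilates $\chi_L$, so $\nu_L=1$. For $n=2L-N>0$, Eq.~(\ref{norm}) gives $\|\partial^k\chi_L\|^2=n!\,k!/(n-k)!$, and the sum equals the integral (\ref{nu}).

Since $n$ is even and $n\le N$, the integrand in Eq.~(\ref{nu}) is nonnegative, and it is at least $e^{-s}(1-s)$ for $s\le1$. Thus $1/e\le\nu_L\le1$. The last factor in Eq.~(\ref{cL}) is at least $1/5$. Together with the value of $c_{N/2-1}$, this gives $c_L\ge(N/5)\min(L+1,N-1-L)$, and therefore
\begin{equation}
t_L\ge\frac{vN}{24}\min(L+1,N-1-L).
\label{tbound}
\end{equation}
The minimum takes each odd value up to $N/2$ at most twice. The sum of its inverses is then at most $2+\ln(N/2)$, which proves the inequality in Eq.~(\ref{T}).

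\section{Passage through the resonances}
\label{passage}

A sector with $L>N$ has $n_{-1}\ge L-N$ and $E_L>E_N$. By Eq.~(\ref{bound}) it lies strictly above $\Phi_N$ whenever $\delta\ge-3gN/4$. For $\delta_f\le\delta\le\delta_i$ the ground state of $H^{(0)}$ is therefore one of the $\Phi_L$. It is nondegenerate except at the distinct points $\delta_L=(E_L-E_{L+2})/2$, where exactly two levels cross. Since $\delta_{N-2}\ge g/4$, all these points lie inside the interval.

The space is finite-dimensional and the interval is compact. Near each $\delta_L$ the two crossing levels, and elsewhere the lowest level, are thus separated from the rest of the spectrum by a gap of order $g$. Here and below the constants depend on the quantities held fixed in Result 1.

The term $W=O[(\eta+\epsilon)g]$ conserves $\Lambda$, so we apply nondegenerate perturbation theory within each sector. It replaces $\Phi_L$ by $\tilde\Phi_L=\Phi_L+O(\eta+\epsilon)$, which does not depend on $\delta$. The crossings move to $\tilde\delta_L=\delta_L+O[(\eta+\epsilon)g]$. By Eq.~(\ref{tbound}), the couplings become $\tilde t_L=t_L[1+O(\eta+\epsilon)]$.

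Next we add $D+D^\dagger=O(\epsilon g)$. Near $\tilde\delta_L$ the two lowest levels are described, up to a common shift, by
\begin{equation}
\begin{pmatrix}0&\tilde t_L\\ \tilde t_L^*&2(\delta-\tilde\delta_L)\end{pmatrix}+O(\epsilon^2g),
\label{two}
\end{equation}
in a basis that differs from $\tilde\Phi_L,\tilde\Phi_{L+2}$ by $O(\epsilon)$. Their splitting is at least $2|\tilde t_L|-O(\epsilon^2g)$, which is positive because $t_L$ is of order $\epsilon g$.

The ground state is thus nondegenerate on the whole interval. At the two ends it equals $\Phi_0$ and $\Phi_N$ up to $O(\eta+\epsilon)$. The adiabatic theorem \cite{Kato} gives (a).

At $\delta=\tilde\delta_L$, evolution with the matrix (\ref{two}) for the time $\pi\hbar/2t_L$ maps $\tilde\Phi_L$ to $\tilde\Phi_{L+2}$, up to a phase and an error $O(\eta+\epsilon)$ in norm. Adding the errors of the $N/2$ steps gives (b).

\section{Reversal of the magnetization}
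\label{reversal}

We set $\hbar=1$ and write ${\bf x}=({\bf r}_1,\dots,{\bf r}_N)$. The spin states with all atoms in $m_F=+1$ and in $m_F=-1$ are $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$.

{\it Available operations.} Let ${\cal G}$ be the set of unitary operators that are strong limits of finite products of $e^{-itH(B_1)}$ and $e^{-itH(B_2)}$ with $t\ge0$. It is enough to reach the reversal with an element of ${\cal G}$. Indeed, strong convergence is uniform on any finite set of vectors, and this also covers mixed states.

Each $H(B)$ has a basis of eigenvectors. By simultaneous rational approximation of the eigenvalues, there are times $t_n\to\infty$ with $e^{-it_nH(B)}\to1$ strongly. Hence ${\cal G}$ also contains the evolutions with $t<0$, and it is a group. This use of recurrence is standard \cite{Chambrion}.

Let ${\cal A}$ be the Banach algebra of bounded spin-matrix-valued functions of ${\bf x}$ that commute with permutations of the atoms. Let $\mathfrak g$ be the set of Hermitian $Q\in{\cal A}$ such that $e^{isQ}\in{\cal G}$ for all real $s$. We use Trotter's formula \cite{RS}: if $K$ and $K'$ are self-adjoint and $K+K'$ is essentially self-adjoint on the intersection of their domains, then $(e^{isK/n}e^{isK'/n})^n\to e^{is(K+K')}$ strongly.

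It follows that $\mathfrak g$ is a real vector space. It is closed in norm and invariant under conjugation by elements of ${\cal G}\cap{\cal A}$. With $K=H(B_1)$ and $K'=-H(B_2)$ we get $\Lambda\in\mathfrak g$. With $K'=-e^{i\theta\Lambda}H(B_1)e^{-i\theta\Lambda}$ we get $Y-e^{i\theta\Lambda}Ye^{-i\theta\Lambda}\in\mathfrak g$, and averaging over $\theta$ gives $Y\in\mathfrak g$.

Any $Q\in\mathfrak g$ is a finite sum of parts $Q_k$ that change $\Lambda$ by $k$. Integrating $e^{i\theta\Lambda}Qe^{-i\theta\Lambda}$ against $\sin k\theta$ shows that $i(Q_k-Q_{-k})\in\mathfrak g$. The anti-Hermitian operator
\begin{equation}
Z(Q)=\sum_{k>0}(Q_k-Q_{-k})
\end{equation}
therefore generates elements of ${\cal G}$.

{\it A nonzero seed.} Consider
\begin{equation}
f(s,{\bf x})=\langle{\Downarrow}|e^{-isY({\bf x})}|{\Uparrow}\rangle ,
\end{equation}
which is an entire function of $s$. Since $Y$ raises $\Lambda$ by at most two, the coefficient of $s^N$ is proportional to $\langle{\Downarrow}|Y_2^N|{\Uparrow}\rangle$. This coefficient is analytic on the connected set of configurations in which no two atoms coincide.

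If the atoms sit at distinct points of the $x$ axis, every factor $\kappa(r_{ij})(w_i-w_j)^2$ is positive. The matrix elements of $F^-$ are nonnegative, so the terms of $\langle{\Downarrow}|Y_2^N|{\Uparrow}\rangle$ cannot cancel. The term built from the pairs $(1,2),(2,3),\dots,(N,1)$ lowers every spin twice and is nonzero.

The coefficient is thus nonzero for almost every ${\bf x}$. For each such ${\bf x}$, the function $f$ vanishes for only countably many $s$. By Fubini's theorem we can fix a real $s$ with $f(s,{\bf x})\ne0$ for almost every ${\bf x}$.

{\it Amplification.} In ${\cal A}$ we solve
\begin{equation}
\frac{dU}{d\beta}=U\,Z(U^\dagger\Lambda U),\qquad U(0)=e^{-isY}.
\label{flow}
\end{equation}
The right-hand side is Lipschitz on bounded sets and preserves unitarity, so the solution exists for all $\beta$. The Euler steps $U\to Ue^{\Delta\beta\,Z(U^\dagger\Lambda U)}$ stay in ${\cal G}$, because $U^\dagger\Lambda U\in\mathfrak g$ at each step. They converge in norm as $\Delta\beta\to0$, so $U(\beta)\in{\cal G}$.

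Equation (\ref{flow}) is a block form of the Toda, or continuous QR, flow \cite{Symes,Deift}. Related flows implement imaginary-time evolution in quantum algorithms, using reflections about the initial state \cite{Gluza}, which we do not need. Treating ${\bf x}$ as a parameter is in the spirit of ensemble control \cite{Li}.

Fix ${\bf x}$, and put $Q=U^\dagger\Lambda U$ and $u=U|{\Uparrow}\rangle$. The state $|{\Uparrow}\rangle$ is the only spin state with $\Lambda=0$, and $\Lambda$ has no negative values. Hence $Q_{-k}|{\Uparrow}\rangle=0$ for $k>0$, and $Q_0|{\Uparrow}\rangle=\langle u|\Lambda|u\rangle\,|{\Uparrow}\rangle$. This gives $Z(Q)|{\Uparrow}\rangle=(Q-\langle u|\Lambda|u\rangle)|{\Uparrow}\rangle$, so that
\begin{equation}
\frac{du}{d\beta}=\big(\Lambda-\langle u|\Lambda|u\rangle\big)u,\qquad
u(\beta)=\frac{e^{\beta\Lambda}u(0)}{\|e^{\beta\Lambda}u(0)\|}.
\end{equation}

Every spin state orthogonal to $|{\Downarrow}\rangle$ has $\Lambda\le2N-1$. Let $\rho({\bf x})$ be the initial probability density of the positions. For $\beta\ge0$ the probability of complete reversal under $U(\beta)$ is then at least
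\begin{equation}
\int d{\bf x}\,\rho({\bf x})\,\frac{|f(s,{\bf x})|^2}{|f(s,{\bf x})|^2+e^{-2\beta}} .
\end{equation}
By dominated convergence this tends to one as $\beta\to\infty$, which proves Result 2.

Two extensions are immediate. If the quadratic Zeeman effect of $B$ itself matters, three field values suffice, because two independent differences of Hamiltonians can be combined to give $\Lambda\in\mathfrak g$. For atoms of any integer spin $F\ge1$, such as chromium or europium, one replaces $Y_2^N$ by $Y_2^{NF}$ and goes around the ring of pairs $F$ times. The transfer is then $2F\hbar$ per atom.

\end{document}
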